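# Kac's canonical decomposition in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm for the canonical decomposition of a dimension vector of an arbitrary finite quiver. The quiver is part of the input, and all numbers are written in binary. In particular, Schur roots can be recognized, and rigid representations can be decomposed, in polynomial time. We deduce that generic semistability for acyclic quivers, with binary input, lies in NP ∩ coNP.

## 1. Introduction

Let $Q$ be a finite quiver with $n$ vertices, and let $K$ be an algebraically closed field. Kac [K] showed that the dimension vectors of the indecomposable summands of a general representation of dimension $d$ depend only on $d$. They form the *canonical decomposition* of $d$. Kac asked how to compute it from the Euler form. When a rigid representation of dimension $d$ exists, this is the problem of decomposing that representation.

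**Previous results.**

- For Dynkin quivers, Kus and Reineke [KR] give a closed piecewise-linear formula. They expect an extension to preprojective and preinjective dimension vectors of acyclic quivers.
- For general quivers, Schofield [S1] gives a recursion over the dimension vectors $e\le d$. There are $\prod_i(d_i+1)$ of these.
- Derksen and Weyman [DW1], and Schofield [S2], give algorithms based on two-vertex quivers. The Derksen–Weyman algorithm is fast in practice. To my knowledge, no bound polynomial in the input length has been proved for either algorithm.
- Hive polytopes decide generic semistability in polynomial time when $d$ is written in *unary* (Chindris–Collins–Kline [CCK], Vergne–Walter [VW]). Franks and Makam [FM] use hives to decide stability for Schofield's weight on star quivers, which amounts to recognizing Schur roots. Both [CCK] and [FM] point out that these methods do not give polynomial time for binary input.

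We solve Kac's problem in polynomial time for all quivers, including wild quivers and quivers with loops or oriented cycles. The input is the matrix of arrow multiplicities and the vector $d$. Let $A\ge2$ and $D\ge2$ be upper bounds for their respective entries.

**Theorem A.** *The canonical decomposition of $d$, as a list of Schur roots with multiplicities, can be computed deterministically with $O(n^6\log D)$ arithmetic operations on integers of $O(n\log(nAD))$ bits.*

For a linear form $\sigma$, a representation $V$ is *$\sigma$-semistable* if $\sigma(\dim V)=0$ and $\sigma(\dim U)\le0$ for every subrepresentation $U$.

**Corollary B.** *Each of the following can be done in polynomial time, with binary input.*

1. *Decide whether $d$ is a Schur root.*
2. *Compute the codimension of a general orbit. Decide whether a rigid representation of dimension $d$ exists, and if so find the dimension vectors and multiplicities of its indecomposable summands.*
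3. *Decide whether $GL_N$ has a dense orbit on a given product of partial flag varieties (the problem studied in [P, CHZ]).*
4. *For acyclic $Q$, decide whether the general representation is stable, polystable or semistable for Schofield's weight $\sigma_d=\langle d,-\rangle-\langle-,d\rangle$.*

The complexity of generic semistability for an arbitrary weight is raised as an open problem in [CCK, FM]. I do not prove that it is in P, but Theorem A leads to the following.

**Theorem C.** *Given an acyclic quiver $Q$, a dimension vector $d$ and an integral weight $\sigma$, all in binary, the problem of deciding whether the general representation of dimension $d$ is $\sigma$-semistable lies in NP ∩ coNP.*

**Method.** We use the local moves of Derksen and Weyman, recalled with proofs in Section 3. They rewrite an expression $d=\sum r_i\beta_i$ two roots at a time. A move makes little progress when its two coefficients have very different sizes.

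The new ingredients are in Sections 4 and 5. A piecewise-linear formula predicts the final result of any run of such slow moves. If the prediction has positive coefficients, it is the answer. Otherwise a descent through nested intervals finds one move that either shortens the expression or divides a product of coefficients by at least four.

## 2. Preliminaries

**Reduction to acyclic quivers.** Let $\hat Q$ have vertices $i^-,i^+$ and a distinguished arrow $i^-\to i^+$ for each vertex $i$ of $Q$, and an arrow $i^-\to j^+$ for each arrow $i\to j$. The representations whose distinguished arrows are invertible form a full subcategory that is closed under summands and equivalent to $\operatorname{rep}Q$. In dimension $(d,d)$ they form a dense open set, isomorphic to the product of $\prod_i GL_{d_i}$ with the representation space of $Q$.

Hence the canonical decomposition of $(d,d)$ is that of $d$, with each root $\beta$ replaced by $(\beta,\beta)$. **From now on $Q$ is acyclic.**

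**Notation.** We write Ext for $\operatorname{Ext}^1$, $\langle-,-\rangle$ for the Euler form, and
$$\beta\cdot\gamma=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle,\qquad [x]_+=\max(x,0).$$
The category is hereditary. So an injection $X\to X'$ induces a surjection $\operatorname{Ext}(X',Y)\to\operatorname{Ext}(X,Y)$, and a surjection $Y\to Y'$ induces a surjection $\operatorname{Ext}(X,Y)\to\operatorname{Ext}(X,Y')$.

Let $\hom(\beta,\gamma)$ and $\operatorname{ext}(\beta,\gamma)$ be the generic, that is minimal, dimensions of Hom and Ext. Write $\beta\perp\gamma$ if both vanish. By semicontinuity, this relation is preserved by taking sums in either argument.

A *brick* is a representation with endomorphism ring $K$. A *Schur root* is the dimension vector of a brick, and the general representation of that dimension is then a brick. A Schur root $\beta$ is *real* if $\langle\beta,\beta\rangle=1$, in which case its brick is unique and rigid. Otherwise it is *imaginary*: then $\langle\beta,\beta\rangle\le0$, and its bricks have self-extensions.

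We use five standard facts. The results of Schofield quoted in this paper hold in every characteristic; see [CB1].

**(F1)** [K] A sum $d=\beta_1+\dots+\beta_m$ is the canonical decomposition if and only if all $\beta_i$ are Schur roots and $\operatorname{ext}(\beta_i,\beta_j)=0$ for $i\ne j$.

**(F2)** [S1, Theorem 3.8] If $\beta$ is a Schur root with $\langle\beta,\beta\rangle<0$, then every positive multiple of $\beta$ is a Schur root.

**(F3)** [HR] If $X\twoheadrightarrow Y\hookrightarrow X'$ and $\operatorname{Ext}(X',X)=0$, then $Y$ is a summand of $X\oplus X'$. In particular, if $X,X'$ are also indecomposable, every nonzero map $X\to X'$ is injective or surjective.

Indeed, $0\to Y\to X'\to X'/Y\to0$ is the pushout of an extension $0\to X\to Z\to X'/Y\to0$. The resulting sequence $0\to X\to Y\oplus Z\to X'\to0$ splits.

**(F4)** [S1] (a) If $\beta$ is an imaginary Schur root, then $\hom(\beta,\beta)=0$. (b) If $\beta\perp\gamma$ are Schur roots, then $\hom(\gamma,\beta)=0$ or $\operatorname{ext}(\gamma,\beta)=0$.

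Both follow because the Hom spaces form a vector bundle on the open set where their dimension is minimal. If (a) failed, the identity of a brick $X$ would deform to an isomorphism between $X$ and every nearby representation, so $X$ would be rigid. For (b), a nonzero map $f:Y\to X$ between general representations extends to every first-order deformation of the pair. Thus the induced maps from $\operatorname{Ext}(X,X)$ and $\operatorname{Ext}(Y,Y)$ to $\operatorname{Ext}(Y,X)$ are zero. By (F3), one of them is surjective.

**(F5)** [K] Let $\Theta_a$ be the quiver with two vertices and $a\ge1$ arrows from the second to the first. Let $x,y\ge1$.

If $x^2-axy+y^2\le0$, then $(x,y)$ is an imaginary Schur root when $a\ge3$, and is $x$ times the imaginary Schur root $(1,1)$ when $a=2$.

Otherwise put $u_0=0$, $u_1=1$ and $u_{l+1}=au_l-u_{l-1}$. If $x\le y$, then
$$(x,y)=p\,(u_l,u_{l+1})+q\,(u_{l+1},u_{l+2})\qquad\text{for some }l,p,q\in\mathbb N,$$
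with $l=0$ when $a=1$. If $x>y$, the same holds with the coordinates exchanged. The two vectors are real Schur roots, one is $\perp$ to the other, and their symmetric product is $a$.

## 3. Admissible sequences and local moves

A sequence of linearly independent Schur roots is *admissible* if $\beta\perp\gamma$ whenever $\beta$ precedes $\gamma$. Its subsequences are admissible. An *interval* is a subsequence of consecutive members. We may replace an interval by any admissible sequence of nonnegative integer combinations of its members, and the whole sequence stays admissible.

Suppose that $\beta$ precedes $\gamma$. By (F4b),
$$\hom(\gamma,\beta)=[\beta\cdot\gamma]_+,\qquad \operatorname{ext}(\gamma,\beta)=[-\beta\cdot\gamma]_+.$$
Two distinct members *conflict* if $\beta\cdot\gamma<0$.

A *state* is an admissible sequence with $d=\sum r_i\beta_i$ for positive integers $r_i$. The *initial state* consists of the simple roots in the support of $d$, ordered so that arrows point from later to earlier vertices.

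A conflict-free state gives the canonical decomposition. Take $r_i$ copies of $\beta_i$ if $\langle\beta_i,\beta_i\rangle\ge0$, and the single root $r_i\beta_i$ otherwise. This is correct by (F1), (F2) and (F4a).

The next two lemmas are essentially due to Derksen and Weyman [DW1].

**Lemma 1.** *Let $\beta,\gamma$ form an admissible sequence in one of the two orders, with $\beta\cdot\gamma=-a<0$. Let $r,s\ge1$ and $\zeta=r\beta+s\gamma$.*

*(a) If $\beta$ is real, then $\gamma'=\gamma+a\beta$ is a Schur root with $\langle\gamma',\gamma'\rangle=\langle\gamma,\gamma\rangle$. The roots $\beta,\gamma'$ are admissible in the opposite order, and $\beta\cdot\gamma'=a$.*

*(b) Suppose that $\gamma$ is imaginary, and that either $\beta$ is imaginary or $r\le as$. Then $\zeta$ is an imaginary Schur root, except possibly when $\beta$ is real and $r=as$. In that case $\zeta=s\gamma'$.*

*(c) Suppose that both roots are real and $r\le as$. Then either $\zeta$ is a multiple of an imaginary Schur root, or $\zeta=p\delta+q\delta'$ for an admissible pair of real roots $\delta,\delta'$, with $p,q\in\mathbb N$ and $p+q\le s$.*

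*All the new roots lie in $\mathbb N\beta+\mathbb N\gamma$.*

*Proof.* By duality, assume that $\beta$ comes first. Choose general representations $X_1,X_2,\dots$ of dimension $\beta$ and $Y_1,Y_2,\dots$ of dimension $\gamma$, taking only one for a real root. By (F4) they are pairwise Hom-orthogonal bricks, and $\dim\operatorname{Ext}(Y_j,X_i)=a$. An extension
$$0\to\bigoplus_i X_i\otimes U_i\to Z\to\bigoplus_j Y_j\otimes V_j\to0$$
is the same as a representation $(U_i,V_j)$ of the bipartite quiver with $a$ arrows from each $j$ to each $i$.

A map between two middle terms respects these sequences, since $\operatorname{Hom}(X_i,Y_j)=0$. It is determined by the maps on the end terms, since $\operatorname{Hom}(Y_j,X_i)=0$. Maps on the end terms lift exactly when they form a morphism of quiver representations. So $(U_i,V_j)\mapsto Z$ is a fully faithful functor $F$. This is Ringel's simplification [R].

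(a) Apply $F$ to the brick of dimension $(a,1)$ of $\Theta_a$. The result is a brick of dimension $\gamma'$ with no nonzero map to $X_1$. Since $\langle\gamma',\beta\rangle=0$, we get $\gamma'\perp\beta$. The numerical claims are immediate.

(b) If both roots are imaginary, use $X_1,\dots,X_r$ and $Y_1,\dots,Y_s$, with all spaces equal to $K$ and all maps nonzero. This gives a brick.

If $\beta$ is real and $r<as$, take $U_1=K^r$ and $V_1=\dots=V_s=K$. Let the $as\ge r+1$ arrows send $1$ to nonzero vectors that include a basis of $K^r$ and the sum of that basis. Every endomorphism has all these vectors as eigenvectors, so it is scalar. In both cases $\langle\zeta,\zeta\rangle<0$.

(c) Here $F$ preserves the Euler form, so it also preserves the dimension of Ext. Apply (F5) to $(r,s)$. If one of the two vectors in (F5) is $(1,0)$, the other is $(a,1)$. The coefficient of $(1,0)$ is then $r-as$, which must be zero. So every vector with a positive coefficient has second coordinate at least $1$, and $p+q\le s$. ∎

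**Lemma 2.** *Let $\xi\ne\eta$ be the first and last members of an admissible sequence, and suppose that no other pair conflicts. If $\xi,\eta$ conflict, or if both are imaginary, the sequence can be reordered admissibly so that $\xi$ immediately precedes $\eta$. If both are imaginary, then $\xi\cdot\eta\le0$.*

*Proof.* Choose general representations for all members, with $X$ for $\xi$ and $Y$ for $\eta$. Draw an arrow between distinct members when there is a nonzero map in that direction.

We claim that every nonzero map $Y\to Z$ to another member is surjective. Otherwise it is injective, by (F3). If $\eta$ is imaginary, then $\operatorname{Ext}(Y,Y)\ne0$ is a quotient of $\operatorname{Ext}(Z,Y)=0$. If $\xi,\eta$ conflict, then $Z\ne X$, and $\operatorname{Ext}(Y,X)\ne0$ is a quotient of $\operatorname{Ext}(Z,X)=0$. Both are impossible.

Composing maps, we see that $Y$ surjects onto every member reachable from $\eta$ along arrows. But $\operatorname{Hom}(Y,X)=0$. This is clear for a conflict. If both roots are imaginary, a surjection $Y\to X$ would make $\operatorname{Ext}(X,X)\ne0$ a quotient of $\operatorname{Ext}(X,Y)=0$. Hence $\xi\cdot\eta\le0$, and $\xi$ is not reachable from $\eta$.

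Now list the reachable interior members, then $\xi,\eta$, then the remaining members, keeping the order within each group. A pair whose order has changed has neither an arrow nor a conflict. So it is orthogonal in both directions. ∎

## 4. Resolutions

### 4.1 A piecewise-linear lifting formula

Let $(\varepsilon_1,\dots,\varepsilon_k)$ be an admissible sequence of real roots, spanning a lattice $\Lambda$. The Euler form on $\Lambda$ is unitriangular. So for each $x\in\mathbb Z^n$ there are unique vectors $\pi x,\pi'x\in x+\Lambda$ with
$$\langle\Lambda,\pi x\rangle=0,\qquad\langle\pi'x,\Lambda\rangle=0.$$
To compute $\pi x$, apply $v\mapsto v-\langle\varepsilon_i,v\rangle\varepsilon_i$ for $i=1,\dots,k$. To compute $\pi'x$, apply $v\mapsto v-\langle v,\varepsilon_i\rangle\varepsilon_i$ for $i=k,\dots,1$.

Define $\operatorname{Lift}(x)$ as follows.

- If $\pi x\ge0$ coordinatewise, start from $\pi x$ and apply $v\mapsto v+[-\langle v,\varepsilon_i\rangle]_+\varepsilon_i$ for $i=k,\dots,1$.
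- Otherwise, start from $\pi'x$ and apply $v\mapsto v+[-\langle\varepsilon_i,v\rangle]_+\varepsilon_i$ for $i=1,\dots,k$.

**Proposition 3.** *If $\beta,\varepsilon_1,\dots,\varepsilon_k$ form a conflict-free admissible sequence in some order, then $\operatorname{Lift}(x)=\beta$ for every $x\in\beta+\Lambda$.*

For real $\beta$, this is a numerical form of the correspondence underlying signed exceptional sequences [IT].

*Proof.* Let $E_i$ be the brick of dimension $\varepsilon_i$, and put $T=\bigoplus E_i$. Then $\operatorname{Ext}(T,T)=0$. Write $\operatorname{Gen}T$, $\operatorname{Cogen}T$ and $\operatorname{add}T$ for the quotients, subrepresentations and summands of powers of $T$. By (F3),
$$\operatorname{Gen}T\cap\operatorname{Cogen}T=\operatorname{add}T.\tag{1}$$
Call $Y$ *compatible* if $\operatorname{Ext}(T,Y)=\operatorname{Ext}(Y,T)=0$. Let $tY$ be the sum of the images of all maps $T\to Y$.

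**Claim.** If $Y$ is compatible, indecomposable and not in $\operatorname{Gen}T$, then $tY\in\operatorname{add}T$ and $\pi(\dim Y)=\dim(Y/tY)\ge0$.

Put $N=Y/tY\ne0$. Since $\operatorname{Ext}(T,tY)=0$, we have $\operatorname{Hom}(T,N)=0$. Also $\operatorname{Ext}(T,N)=0$, because $N$ is a quotient of $Y$.

Form a universal extension $0\to T^e\to Z\to N\to0$. Then $\operatorname{Ext}(Z,T)=0$, and hence $\operatorname{Ext}(Z,tY)=0$. Together with $\operatorname{Ext}(Y,T^e)=0$, this gives maps $Y\to Z\to Y$ over the identity of $N$. Their composite is not nilpotent, so it is an automorphism of $Y$. Its restriction to $tY$ is an automorphism that factors through $T^e$. Thus $tY\in\operatorname{add}T$, and the claim follows.

Now let $X$ be a general representation of dimension $\beta$. It is a compatible brick, and it is not in $\operatorname{add}T$.

*Case 1: $X\notin\operatorname{Gen}T$.* By the claim, $\pi x\ge0$ and $\beta=\pi x+\sum c_i\varepsilon_i$, where $tX\cong\bigoplus E_i^{c_i}$. For each $i$,
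$$0\le\langle\beta,\varepsilon_i\rangle=c_i+\Big\langle\pi x+\sum_{l>i}c_l\varepsilon_l,\ \varepsilon_i\Big\rangle .$$
If $c_i>0$, then $\operatorname{Hom}(E_i,X)\ne0$, so $\beta$ precedes $\varepsilon_i$ and $\langle\beta,\varepsilon_i\rangle=0$. Therefore
$$c_i=\Big[-\Big\langle\pi x+\sum_{l>i}c_l\varepsilon_l,\ \varepsilon_i\Big\rangle\Big]_+ .$$
This is the first rule in the definition of Lift.

*Case 2: $X\in\operatorname{Gen}T$.* Let $M$ be the kernel of the evaluation map $\operatorname{Hom}(T,X)\otimes T\to X$. Then $\operatorname{Ext}(T,M)=0$ by construction, and $\operatorname{Ext}(M,T)=0$ because $M\in\operatorname{Cogen}T$. By (1), each indecomposable summand of $M$ either lies in $\operatorname{add}T$ or satisfies the hypothesis of the claim. Hence $\pi x=-\pi(\dim M)\le0$. Also $\pi x\ne0$ by linear independence, so Lift uses its second rule.

By (1), $X\notin\operatorname{Cogen}T$. The dual of Case 1 now shows that the second rule returns $\beta$. ∎

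### 4.2 Uniqueness of resolutions

A *ranking* of an admissible sequence labels its members $\beta_1,\dots,\beta_m$ so that real members have smaller labels than imaginary ones. **Labels need not agree with positions in the sequence.** Subsequences inherit the ranking.

A *triangular transform* is an admissible sequence consisting, in any order, of roots
$$\beta_j'=\beta_j+\sum_{i<j,\ \beta_i\text{ real}}c_{ij}\beta_i,\qquad c_{ij}\in\mathbb N,\tag{2}$$
where $\beta'_j$ is real exactly when $\beta_j$ is. We give $\beta'_j$ the label $j$. Triangular transforms compose. A triangular transform of an interval gives one of the whole sequence.

A *resolution* is a conflict-free triangular transform.

**Lemma 4.** *A ranked admissible sequence has at most one resolution, up to order. If it exists, its members are given recursively by $\beta'_j=\operatorname{Lift}(\beta_j)$, where Lift is taken with respect to the real roots $\beta'_i$ with $i<j$, in any admissible order.*

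*Proof.* These real roots span the same lattice as the real $\beta_i$ with $i<j$. Together with $\beta'_j$ they form a conflict-free admissible sequence. Apply Proposition 3. ∎

For example, let $\beta,\gamma$ be a conflicting pair in which $\beta$ has the smaller label. If $\beta$ is real, the resolution is the pair in Lemma 1(a), and the two members change places. If $\beta$ is imaginary, so is $\gamma$, and there is no resolution.

### 4.3 The sweep

A sequence can be resolved by resolving only linearly many proper intervals.

**Lemma 5.** *Let $S$ be a ranked admissible sequence of length $m\ge3$. There is a procedure, the* sweep, *that performs admissible reorderings and makes at most $3m$ requests to replace a proper interval by its resolution. If every request is met, the sweep ends with a resolution of $S$. It uses $O(n^3)$ arithmetic operations between requests.*

*Proof.* We write $\beta_i$ for the current member with label $i$. There are stages $k=2,\dots,m$. At the start of stage $k$, no two members with labels less than $k$ conflict. At its end, the same will hold for labels at most $k$.

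Suppose that an interval is resolved during stage $k$. Its members with labels less than $k$ are already conflict-free. By Lemma 4 applied to that subsequence, they do not change. The root $\beta_k$ changes only by adding nonnegative multiples of real roots $\beta_i$ with $i<k$. For such $i$, and any $l<k$, we have $\beta_i\cdot\beta_l\ge0$. So $\beta_k\cdot\beta_l$ never decreases during the stage.

It therefore suffices to make $\beta_k\cdot\beta_l$ nonnegative at some moment of the stage, separately for each $l<k$.

*First request.* Choose an end member $z$ whose label is not $k$. By symmetry, assume that it is last. Resolve the interval of all other members. Every remaining conflict involves $z$. The stage is complete unless $z$ has label less than $k$ and conflicts with $\beta_k$.

*Second request.* In that case, let $w$ be the member nearest to $z$ that conflicts with $z$. Apply Lemma 2 to the interval from $w$ to $z$ to make them adjacent, and resolve this pair. It is a proper interval because $m\ge3$. If $w=\beta_k$, the stage is complete.

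*Third request.* Otherwise $\beta_k$ lies to the left of the interval just reordered, and $w$ has label greater than $k$. Resolving the pair has placed $z$ before the new $w$. So neither $\beta_k$ nor $z$ is last. Resolve the interval of all members except the last. This completes the stage. ∎

### 4.4 Existence of resolutions

Let $\pi$ be the projection of §4.1 for the subsequence of all real members. For distinct imaginary members $\xi,\eta$, put
$$\iota(\xi,\eta)=\pi\xi\cdot\pi\eta.$$

**Lemma 6.** *A ranked admissible sequence has a resolution if and only if all the numbers $\iota(\xi,\eta)$ vanish.*

*Proof.* A triangular transform preserves the lattice spanned by the real members, and preserves the classes of $\xi,\eta$ modulo that lattice. So it preserves $\iota$.

The vector $\pi\xi$ is obtained from $\xi$ by applying, from left to right, the reflections $v\mapsto v-(v\cdot\varepsilon)\varepsilon$ in the real members $\varepsilon$ that follow $\xi$. Indeed, the real members before $\xi$ contribute nothing to the computation of $\pi\xi$, and at each later step $\langle v,\varepsilon\rangle=0$. Reflections preserve the symmetric form. Hence $\iota(\xi,\eta)$ has the same value when computed in any interval that contains $\xi$ and $\eta$.

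In a conflict-free sequence, Lemma 2 lets us make $\xi,\eta$ adjacent. Then $\iota(\xi,\eta)=\xi\cdot\eta$. This is nonnegative because there is no conflict, and nonpositive by Lemma 2. So the condition is necessary.

For sufficiency, use induction on the length. For length at most two, use Lemma 1(a). For greater length, run the sweep. The condition holds for every interval that arises, so every request can be met by induction. ∎

## 5. The algorithm

Fix a ranked state. Call an interval $I$ *good* if it has a resolution in which the vector $\sum_{\beta_i\in I}r_i\beta_i$ has all coefficients positive. Otherwise call it *bad*. Intervals of length one are good.

Replacing a good interval by its resolution gives another state. No coefficient increases, because (2) gives
$$r_i=r_i'+\sum_{j}c_{ij}r_j'\ \ge\ r_i'.\tag{3}$$

**Lemma 7.** *One can decide whether an interval is good, and if so compute its resolution and the new coefficients, with $O(n^3)$ arithmetic operations on integers of $O(n\log(nAD))$ bits.*

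*Proof.* Test the condition of Lemma 6, and declare the interval bad if it fails. Otherwise the resolution exists, and we compute its members in label order by Lemma 4. If some member is not coordinatewise at most $d$, stop at once and declare the interval bad. This is correct because every member of a state is at most $d$.

In a conflict-free sequence, all generic Ext groups between distinct members vanish. An ordering is therefore admissible exactly when $\langle\beta,\gamma\rangle=0$ for $\beta$ before $\gamma$. So the admissible orders needed for Lift and for the output can be found by topological sorting.

The computation of Lift gives expressions $\beta'_j=\beta_j+\sum_i e_{ij}\beta'_i$. The new coefficients are $r'_i=r_i-\sum_j e_{ij}r_j$, and we check their signs.

Store the linear forms $\langle\beta'_i,-\rangle$ and $\langle-,\beta'_i\rangle$ and the pairings of the roots found so far. Each member then costs $O(n^2)$ operations. Each projection or lift starts from a vector bounded by $D$ and makes at most $3n$ updates, using roots bounded by $D$. Each update multiplies the maximum norm by at most $(nAD)^{O(1)}$. This gives the bit bound. ∎

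**Algorithm.** Start from the initial state and repeat the following *phase*.

1. Rank the real members by decreasing coefficient, followed by the imaginary members in any order. Keep these labels throughout the phase.
2. If the whole state is good, replace it by its resolution, output the canonical decomposition, and stop.
3. Otherwise let $I$ be the whole state. While $I$ has length at least three, run the sweep on $I$ and meet each request for a good interval using Lemma 7. At the first request for a bad interval, abandon the sweep, keep the changes made so far, and replace $I$ by that bad interval.
4. Now $I$ is a bad pair. Replace it using Lemma 1(b) or (c), and discard any root with coefficient zero.

### Proof of Theorem A

**The steps are well defined.** In step 3, the sweep on a bad interval $I$ must request a bad interval. Otherwise it would produce a resolution of $I$ with positive coefficients. So $I$ shrinks until it is a bad pair.

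Let this pair be $\beta,\gamma$, with coefficients $r,s$, where $\beta$ has the smaller label. The two roots conflict, say $\beta\cdot\gamma=-a$. If $\beta$ is imaginary, so is $\gamma$. If $\beta$ is real, the resolution has coefficients $r-as$ and $s$, so badness means $r\le as$. Thus Lemma 1(b) or (c) applies.

The algorithm therefore always holds a state. When it stops, the state is conflict-free, so the output is correct.

**Number of phases.** Let $\Phi\ge1$ be the product of the coefficients of the real members. Initially $\Phi\le D^n$. By (3), no coefficient increases in step 3.

If step 4 shortens the state, it does not increase $\Phi$. The length never increases, so this happens at most $n-1$ times.

Otherwise we are in Lemma 1(c) with $p,q>0$. Let $r_0,s_0$ be the coefficients carried by these two labels at the start of the phase. The ranking gives $r_0\ge s_0$, and (3) gives $s_0\ge s$. Hence
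$$pq\le\frac{(p+q)^2}{4}\le\frac{s^2}{4}\le\frac{r_0s_0}{4}.\tag{4}$$
So the phase divides $\Phi$ by at least four. There are therefore at most $n+\tfrac n2\log_2D$ phases.

**Cost.** An abandoned sweep is never resumed. So a phase runs at most $n$ sweeps, each with at most $3n$ requests. By Lemmas 5 and 7, steps 1–3 cost $O(n^5)$ operations per phase.

Step 4 costs $O(n^2)$ operations, apart from finding the index $l$ in (F5). For $a=1$ we have $l=0$. For $a=2$ we have $l=\lfloor\min(r,s)/|r-s|\rfloor$.

For $a\ge3$, running the recurrence finds $l$ in $O(l+1)$ operations, and $u_l\ge2^{l-1}$ for $l\ge1$. Thus $l=O(\log D)$ in each of the fewer than $n$ phases that shorten the state. In the other phases with $l\ge1$, we have $p+q\le s/u_l$, so the argument of (4) divides $\Phi$ by at least $4^l$. The total cost of finding these indices is $O(n\log D)$.

Altogether there are $O(n^6\log D)$ operations. Outside Lemma 7, all integers are bounded by $(nAD)^{O(1)}$. The reduction in Section 2 doubles $n$ and increases $A$ by at most one, so the bounds hold for all quivers. ∎

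**Example.** Take the arrows $3\to2$, $2\to1$, $3\to1$ and $d=(100,5,98)$. The initial state has the resolution $(1,0,0),(1,0,1),(2,1,1)$, listed by label, with coefficients $-3,93,5$. So it is bad. The sweep reaches the state
$$d=93\,(1,0,1)+7\,(1,0,0)+5\,(0,1,1),$$
whose last two members form a bad pair with $a=2$. Since $(7,5)=(4,3)+(3,2)$, step 4 gives
$$d=93\,(1,0,1)+(4,3,3)+(3,2,2).$$
This state is conflict-free, so it is the canonical decomposition.

### Proof of Corollary B

(1) The vector $d$ is a Schur root exactly when its canonical decomposition has a single term.

(2) The orbit of a general $V$ has codimension $\dim\operatorname{Ext}(V,V)=\sum(1-\langle\beta,\beta\rangle)$, summed with multiplicity over the canonical decomposition. A rigid representation exists exactly when this number is zero, and it is then the general representation.

(3) Take the star quiver with one inward-pointing arm for each flag, and with the dimensions of the subspaces as dimension vector. The representations with injective maps form a dense open set. This set is a principal bundle over the product of flag varieties, for the groups at the noncentral vertices. So a dense $GL_N$-orbit exists exactly when a rigid representation does.

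(4) By [S1, Theorem 6.1], the general representation is $\sigma_d$-stable exactly when $d$ is a Schur root. We show that semistability and polystability are both equivalent to $\beta\cdot\gamma=0$ for all distinct members of the final state.

Semistability forces $\sigma_d(\beta)=0$ for each member $\beta$. For the first member, $\sigma_d(\beta)=\sum_{\gamma\ne\beta}r_\gamma\,\beta\cdot\gamma$ is a sum of nonnegative terms, so all the terms vanish. Repeat this with each later member.

Conversely, if $\beta\perp\gamma$ and $\gamma\perp\beta$, a general representation of dimension $\beta$ is semistable for both $\langle\gamma,-\rangle$ and $-\langle-,\gamma\rangle$. Each canonical summand is also stable for its own Schofield weight. Adding these weights shows that each summand is $\sigma_d$-stable, so the general representation is polystable. ∎

## 6. Generic semistability

After restricting $Q$ to the support of $d$, assume that all $d_i>0$. Write $e\hookrightarrow d$ if the general representation of dimension $d$, equivalently every one, has a subrepresentation of dimension $e$. Theorem C concerns membership in the cone
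$$\Sigma=\{\sigma:\ \sigma(d)=0,\ \ \sigma(e)\le0\text{ for all }e\hookrightarrow d\}.$$
We use two further results of Schofield [S1, Theorems 3.3 and 5.4]: $\operatorname{ext}(e,d-e)=0$ implies $e\hookrightarrow d$, and
$$\operatorname{ext}(\beta,\gamma)=\max_{\beta'\hookrightarrow\beta}\big(-\langle\beta',\gamma\rangle\big).\tag{5}$$

A *full state* is a state $(\varepsilon_1,\dots,\varepsilon_n)$ consisting of $n$ real roots. In this section, indices denote positions. The bricks $E_i$ of a full state form a complete exceptional sequence. The initial state is full. Since $\varepsilon_i\le d$, there are finitely many full states, each of polynomial size.

**Lemma 8.** *Full states can be recognized in polynomial time.*

*Proof.* Use Theorem A to check that each $\varepsilon_i$ is a real Schur root. Check that $\langle\varepsilon_i,\varepsilon_j\rangle=0$ for $i<j$, and that $d=\sum r_i\varepsilon_i$ with positive integers $r_i$. These conditions are necessary.

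They are also sufficient. The Gram matrix is unitriangular, so the $\varepsilon_i$ form a basis. By the usual Coxeter identity, the product $c=s_{\varepsilon_1}\cdots s_{\varepsilon_n}$ of their reflections satisfies $\langle cy,x\rangle=-\langle x,y\rangle$ for all $x,y$. So $c$ is the inverse Coxeter transformation. By Igusa and Schiffler [IS], $n$ exceptional modules whose reflections have this product form an exceptional sequence. ∎

For a full state, define linear forms $t_i$ by $y=\sum_i t_i(y)\,r_i\varepsilon_i$. We attach two kinds of objects to it.

- A *cut* is a partial sum $e=r_1\varepsilon_1+\dots+r_k\varepsilon_k$. Since $e\perp d-e$, we have $e\hookrightarrow d$.
- Suppose that $\varepsilon_k\cdot\varepsilon_{k+1}=-a<0$, and that $(r_k,r_{k+1})$ is a multiple of a Schur root of $\Theta_a$. Then $\rho=t_{k+1}-t_k$ is an *elementary weight*.

**Lemma 9.** *Every elementary weight lies in $\Sigma$.*

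*Proof.* Let $(x,y)$ be the Schur root of $\Theta_a$ in question. Its brick is not simple, so $x\le ay$. Put $w=(y,ay-x)\ge0$. For every $(x',y')$,
$$\langle(x',y'),w\rangle=x'y-y'x=-\tfrac1a\,\sigma_{(x,y)}(x',y').$$
This vanishes at $(x,y)$. It is nonnegative when $(x',y')\hookrightarrow(x,y)$, because a Schur root is stable for its Schofield weight. By (5), $(x,y)\perp w$.

Apply the functor $F$ of Lemma 1. We obtain a representation $G\supseteq E_k$ of dimension $r_k\varepsilon_k+r_{k+1}\varepsilon_{k+1}$ and, after passing to a summand, an indecomposable $W$ with $\operatorname{RHom}(G,W)=0$. Both are filtered by $E_k$ and $E_{k+1}$. Hence $\operatorname{RHom}(E_i,W)=0$ for $i<k$, and $\operatorname{RHom}(W,E_i)=0$ for $i>k+1$.

For $i=k+2,\dots,n$ in turn, replace $W$ by the cone of $\operatorname{RHom}(E_i,W)\otimes E_i\to W$ in the bounded derived category. This mutation is an equivalence from the left orthogonal of $E_i$ to its right orthogonal [B], so $W$ stays indecomposable. It makes $\operatorname{RHom}(E_i,W)$ vanish. It preserves the other vanishing conditions, because the sequence is exceptional.

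The final $W$ is a shift of a nonzero representation $W'$, since the category is hereditary. Put $V=G\oplus\bigoplus_{i\ne k,k+1}E_i^{r_i}$. Then $\operatorname{Hom}(V,W')=\operatorname{Ext}(V,W')=0$. So $V$ is semistable for the nonzero weight $\sigma=-\langle-,\dim W'\rangle$, and $\sigma\in\Sigma$.

Both $\sigma$ and $\rho$ vanish on the hyperplane spanned by $\dim G$ and the $\varepsilon_i$ with $i\ne k,k+1$. So they are proportional. Finally, $\rho(\varepsilon_k)<0$, and $\sigma(\varepsilon_k)\le0$ because $E_k\subseteq V$. The factor of proportionality is therefore positive. ∎

The next statement is close to Derksen and Weyman's description of the faces of $\Sigma$ [DW2]. We give a direct proof in which all roots stay bounded by $d$.

**Proposition 10.** *The cone $\Sigma$ is generated by the elementary weights. It is also defined by $\sigma(d)=0$ together with the inequalities $\sigma(e)\le0$ for all cuts $e$.*

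*Proof.* Let $R$ be the cone generated by the elementary weights, and $C$ the cone generated by the cuts and $\pm d$. Write ${}^\circ$ for the polar cone. We know that $R\subseteq\Sigma\subseteq C^\circ$. It suffices to prove $R^\circ\subseteq C$.

Let $y\in R^\circ$. For a full state, write $t_i=t_i(y)$, and let $m_i>0$ be the sum of the coordinates of $r_i\varepsilon_i$. Choose a full state that maximizes
$$H=\sum_{i<j}m_im_j(t_i-t_j).$$
Suppose that $t_k<t_{k+1}$ for some $k$. We construct another full state by replacing $(\varepsilon_k,\varepsilon_{k+1})$ with an oppositely oriented basis of the same plane.

- If $\varepsilon_k\cdot\varepsilon_{k+1}=0$, exchange the two roots.
- If $\varepsilon_k\cdot\varepsilon_{k+1}<0$, then $(r_k,r_{k+1})$ is not a multiple of a Schur root, because $y\in R^\circ$. By (F5) and the functor $F$, we can replace the pair by an admissible real pair with positive symmetric product and positive coefficients.
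- If $\varepsilon_k\cdot\varepsilon_{k+1}>0$, consider the smallest subcategory containing $E_k,E_{k+1}$ that is closed under kernels, cokernels and extensions. It is equivalent to the representations of an acyclic quiver with two vertices [CB2]. Replace the pair by its two simple objects, in admissible order. Their symmetric product is nonpositive and their coefficients are positive. Orthogonality to the other members persists, since perpendicular categories are closed under the same operations.

In the last two cases, consider the alternating form $\langle v,u\rangle-\langle u,v\rangle$ on the plane. On an admissible pair $(u,v)$ it equals $u\cdot v$. So it is nonzero and has opposite signs on the two bases, and the orientation is reversed.

The components of $d$ and $y$ in this plane have determinant $r_kr_{k+1}(t_{k+1}-t_k)$ in the basis $(\varepsilon_k,\varepsilon_{k+1})$. So the new state has $t_k>t_{k+1}$. The sums $m_k+m_{k+1}$ and $m_kt_k+m_{k+1}t_{k+1}$ are unchanged, as are all other $m_i$ and $t_i$. Hence $H$ strictly increases, which is a contradiction.

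Therefore $t_1\ge\dots\ge t_n$, and
$$y=t_nd+\sum_{k<n}(t_k-t_{k+1})(r_1\varepsilon_1+\dots+r_k\varepsilon_k)\in C.\qquad∎$$

### Proof of Theorem C

If $\sigma\notin\Sigma$, then either $\sigma(d)\ne0$ or some cut $e$ has $\sigma(e)>0$. In the second case, a full state and an index form a certificate.

If $\sigma\in\Sigma$, then by Carathéodory's theorem $\sigma$ is a nonnegative combination of at most $n$ linearly independent elementary weights. Their full states and indices form a certificate, and the coefficients are recovered by linear algebra.

All these certificates have polynomial size. They are checked in polynomial time using Lemma 8 and (F5). ∎
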